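\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cf}{cf}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Nonseparable amenable operator algebras: Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

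\begin{abstract}
There is no universal nuclear C*-algebra and no universal hyperfinite II$_1$ factor of density character $\aleph_1$. In fact, every exact C*-algebra of this density character omits a simple AF algebra of the same density character whose $K$-theory is that of the CAR algebra. The same is true for $2^{\aleph_0}$, and for every regular uncountable cardinal that is not the successor of a singular cardinal of countable cofinality. These results are proved in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Two central results on amenable operator algebras are universality theorems. By Kirchberg's embedding theorem, every separable exact C*-algebra is isomorphic to a subalgebra of the Cuntz algebra $\cO_2$ (\cite{KP}). By Connes' theorem, there is only one injective II$_1$ factor with separable predual (\cite{Co}). For general algebras separable universal objects do not exist. This was shown by Junge and Pisier for C*-algebras (\cite{JP}) and by Ozawa for II$_1$ factors (\cite{Oz}).

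The nonseparable problem was taken up by Farah, Hirshberg and Vignati in \cite{FHV}. They proved that every C*-algebra of density character $\aleph_1$ embeds into the Calkin algebra, which is therefore universal if the Continuum Hypothesis (CH) holds. They also proved that it is \emph{consistent} with ZFC that there is no universal nuclear, and no universal simple nuclear, C*-algebra of density character $\aleph_1$. This left the problem whether Kirchberg's theorem has an analogue at $\aleph_1$ in some model of set theory, for instance under CH. We show that it does not, and we solve the corresponding problem for II$_1$ factors.

The density character of a II$_1$ factor is computed in the norm $\|\cdot\|_2$. Embeddings into II$_1$ factors are unital, while embeddings into C*-algebras need not be. We write $\fc=2^{\aleph_0}$.

\begin{definition}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
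\item A member $B$ of a class $\cK$ of algebras is \emph{$\kappa$-universal} for $\cK$ if it has density character $\kappa$ and every member of $\cK$ of density character at most $\kappa$ embeds into $B$.
\item A C*-algebra is \emph{AM} (\cite{FK1}) if it is the closure of an upward directed union of full matrix algebras. An infinite-dimensional unital AM algebra is \emph{dyadic} if these can be taken to be unital subalgebras of the form $M_{2^k}(\bbC)$.
\item A II$_1$ factor is \emph{hyperfinite} if it has a weakly dense AM subalgebra.
\end{itemize}
\end{definition}

A dyadic AM algebra is simple and nuclear, has a unique tracial state, and has the same ordered $K$-theory as the CAR algebra.

\begin{theorem}\label{T.nuclear}
Assume that $\kappa=\fc$, or that $\kappa$ is a regular uncountable cardinal which is not the successor of a singular cardinal of countable cofinality. For every exact C*-algebra $B$ of density character at most $\kappa$ there is a dyadic AM algebra of density character $\kappa$ that does not embed into $B$.
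\end{theorem}

The theorem applies to $\aleph_1,\aleph_2,\dots$. For all these cardinals there is thus no $\kappa$-universal algebra among the exact, the nuclear, the simple nuclear, the AF, or the simple AF algebras. By tensoring with $\cO_2$ we see that there is none among the purely infinite simple nuclear algebras either.

\begin{theorem}\label{T.factor}
Let $\kappa$ be as in Theorem~\ref{T.nuclear}. For every injective II$_1$ factor $B$ of density character at most $\kappa$ there is a hyperfinite II$_1$ factor of density character $\kappa$ that does not embed into $B$. In particular, there is no $\kappa$-universal hyperfinite II$_1$ factor.
\end{theorem}

Our methods do not reach all uncountable cardinals. Under the Singular Cardinal Hypothesis (SCH) they cover exactly those of uncountable cofinality. See \S\ref{S.remarks}, where we also show that at $\aleph_1$ exactness and injectivity can be omitted from the two theorems if and only if CH fails.

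Besides \cite{FHV}, the closest earlier results come from model theory. Kojman and Shelah (\cite{KS}) used club guessing to rule out universal linear orderings in regular cardinals $\kappa$ such that $\mu^+<\kappa<2^\mu$ for some $\mu$. Shelah and Usvyatsov (\cite{SU}) extended this to isometric embeddings of Banach spaces. Every Banach space embeds isometrically into an abelian C*-algebra of the same density character, so universal nuclear C*-algebras were already excluded in those cardinals. These results do not apply to $\aleph_1$, or to any $\kappa$ with $\kappa^{<\kappa}=\kappa$. Grossberg and Shelah (\cite{GS}) used a failure of amalgamation to show that there is no universal locally finite group of cardinality $\kappa=\kappa^{\aleph_0}$. We are not aware of earlier results on universal nonseparable hyperfinite factors.

The main idea is taken from the work of Farah and Katsura on non-classification (\cite{FK2}). They enlarge a UHF algebra by unitaries, each of which acts as a product type automorphism along an initial segment of a linear ordering. The resulting algebra is again AM. The position of a new generator over a small subalgebra is an invariant on a club, and one algebra can carry only few such invariants. In \cite{FK2} this position is read off from relative commutants and commutator norms, and the invariants are used to rule out isomorphisms. We need an invariant that survives an embedding into an unknown larger algebra, as well as a perturbation of the generator of a fixed size. To obtain it we replace the ordering by a tree and each unitary by a copy of $M_8(\bbC)$, and we use property~(T). The use of property~(T) for uniform separation is familiar from \cite{Oz}.

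\subsection*{Organization of the paper}
In \S\ref{S.pre} we fix the notation and divide the cardinals into three cases. The AM algebras are constructed in \S\ref{S.trees}, and \S\ref{S.inv} contains the main estimate. Two of the three cases are treated in \S\ref{S.small}, with no amenability assumption on $B$. The third case and the proofs of Theorems~\ref{T.nuclear} and~\ref{T.factor} are in \S\ref{S.large}. In \S\ref{S.remarks} we discuss the limits of these results.

\section{Preliminaries}\label{S.pre}

We refer to \cite{BO} for operator algebras and to \cite{Je} for set theory. Tensor products of C*-algebras are minimal, $\bbN=\{0,1,\dots\}$, and \emph{club} means closed and unbounded.

The two theorems will be proved together. A \emph{target} $B$ is either a C*-algebra, and then $\|b\|_B$ is the operator norm, or a II$_1$ factor, and then $\|b\|_B=\|b\|_2$. We speak of the \emph{C*-case} and the \emph{factor case}. In both cases
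\[
\|b^*\|_B=\|b\|_B\qquad\text{and}\qquad \|abc\|_B\le\|a\|\,\|b\|_B\,\|c\|.
\]
An embedding of a unital C*-algebra into $B$ is an injective *-homomorphism, which in the factor case is required to be unital.

Consider the following conditions on an uncountable cardinal $\kappa$.
\begin{enumerate}
\item[(a)] $\kappa<\fc$ and $\cf\kappa>\aleph_0$.
\item[(b)] $\kappa$ is regular and $\mu^+<\kappa<\mu^{\aleph_0}$ for some infinite cardinal $\mu$.
\item[(c)] $\kappa^{\aleph_0}=\kappa$.
\end{enumerate}

\begin{lemma}\label{L.cases}
Every $\kappa$ as in Theorem~\ref{T.nuclear} satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}.
\end{lemma}

\begin{proof}
The cardinal $\fc$ satisfies (c). Assume that $\kappa$ is regular and that (a) and (c) fail. Then $\fc\le\kappa<\kappa^{\aleph_0}$. Let $\mu$ be the least cardinal with $\mu^{\aleph_0}>\kappa$. Then $\mu>\fc$. If $\mu$ had uncountable cofinality, each countable subset of $\mu$ would be bounded, and $\mu^{\aleph_0}\le\mu\cdot\sup_{\theta<\mu}\theta^{\aleph_0}\le\kappa$. So $\mu$ is singular of countable cofinality, and in particular $\mu<\kappa$. By the assumption $\kappa\ne\mu^+$, and (b) follows.
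\end{proof}

The next lemma is a weak form of Shelah's club guessing (see \cite{KS}). We include the short proof.

\begin{lemma}\label{L.guess}
If $\kappa$ is regular, $\mu$ is infinite and $\mu^+<\kappa$, then there is a family $\cC$ of at most $\kappa$ subsets of $\kappa$, each of cardinality $\mu$, such that every club in $\kappa$ includes a member of $\cC$.
\end{lemma}

\begin{proof}
For each $\delta<\kappa$ of cofinality $\mu^+$ fix a club $C_\delta\subseteq\delta$ of order type $\mu^+$. For a club $E\subseteq\kappa$ let $\cC(E)$ consist of those sets $C_\delta\cap\gamma\cap E$, with $\gamma<\delta$, that have cardinality $\mu$. Suppose that no $\cC(E)$ is as required. Choose decreasing clubs $E_\xi$, for $\xi<\mu^+$, such that $E_{\xi+1}$ includes no member of $\cC(E_\xi)$. Their intersection $E$ is a club.

Let $\delta$ be the supremum of the first $\mu^+$ elements of $E$. Then $C_\delta\cap E$ is a club in $\delta$, so there is $\gamma<\delta$ with $|C_\delta\cap\gamma\cap E|=\mu$. Since $|C_\delta\cap\gamma|\le\mu$, the set $C_\delta\cap\gamma\cap E_\xi$ belongs to $\cC(E_\xi)$ for every $\xi$. These sets therefore form a strictly decreasing sequence of length $\mu^+$ inside a set of cardinality $\mu$, which is impossible.
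\end{proof}

\section{AM algebras associated with trees}\label{S.trees}

Let $I$ be a nonempty set of sequences indexed by $\bbN$. The finite sequences $\eta\rs n=(\eta(0),\dots,\eta(n-1))$, for $\eta\in I$ and $n\in\bbN$, are called \emph{nodes}. For a finite $F\subseteq I$ let
\[
S(F,n)=\{\eta\rs l:\eta\in F,\ l<n\}.
\]
The pair $(F,n)$ is \emph{admissible} if the nodes $\eta\rs n$, for $\eta\in F$, are distinct.

Suppose we are given full matrix algebras $D$ and $M^{(n)}$, for $n\in\bbN$, whose sizes are nontrivial powers of $2$, and unital *-homomorphisms
\[
\varphi_{\eta,n}\colon D\to M^{(n)}\otimes D\qquad(\eta\in I,\ n\in\bbN).
\]

\begin{lemma}\label{L.tree}
There are a dyadic AM algebra $A$ of density character at most $|I|+\aleph_0$ and unital *-homomorphisms $\iota_s\colon M^{(n)}\to A$, for nodes $s$ of length $n$, and $x_{\eta,n}\colon D\to A$, for $\eta\in I$ and $n\in\bbN$, with the following properties.
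\begin{enumerate}
\item If $(F,n)$ is admissible, then the ranges of $\iota_s$, for $s\in S(F,n)$, and of $x_{\eta,n}$, for $\eta\in F$, commute with each other.
\item $x_{\eta,n}=(\iota_{\eta\rs n}\cdot x_{\eta,n+1})\circ\varphi_{\eta,n}$, where $(\iota\cdot x)(m\otimes d)=\iota(m)x(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a copy $M_s$ of $M^{(n)}$ for each node $s$ of length $n$, and a copy $D_\eta$ of $D$ for each $\eta\in I$. For admissible $(F,n)$ let
\[
A_{F,n}=\bigotimes_{s\in S(F,n)}M_s\otimes\bigotimes_{\eta\in F}D_\eta .
\]
The set $S(F,n+1)$ is obtained from $S(F,n)$ by adding the distinct nodes $\eta\rs n$, for $\eta\in F$. Hence the maps $\varphi_{\eta,n}\colon D_\eta\to M_{\eta\rs n}\otimes D_\eta$, together with the identity on the remaining factors, define a unital embedding $A_{F,n}\to A_{F,n+1}$. If $F\subseteq F'$ and $(F',n)$ is admissible, we also have the inclusion $A_{F,n}\to A_{F',n}$. Since each $\varphi_{\eta,n}$ is unital, these two kinds of maps commute.

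Order the admissible pairs by letting $(F,n)\le(F',n')$ if $F\subseteq F'$ and $n\le n'$. This is a directed set of cardinality $|I|+\aleph_0$. The compositions $A_{F,n}\to A_{F,n'}\to A_{F',n'}$ form a directed system, and we let $A$ be its limit. Let $\iota_s$ be the canonical map on $M_s$, and let $x_{\eta,n}$ be the canonical map on the factor $D_\eta$ of $A_{\{\eta\},n}$. Both properties hold by the construction.
\end{proof}

By (1), the ranges of $\iota_s$ and $\iota_{s'}$ commute whenever $s\neq s'$. Thus $A$ is a UHF algebra indexed by the nodes, enlarged by one matrix algebra $x_{\eta,0}[D]$ for each $\eta\in I$.

\section{An invariant for embeddings}\label{S.inv}

Let $\Gamma=\SL_3(\bbZ)$. Let $g_1,\dots,g_6$ be the six elementary matrices $E_{ab}$, with $a\ne b$, and put $g_0=g_7=1$. We need three standard facts.
\begin{enumerate}
\item[(G1)] If $\{a,b,c\}=\{1,2,3\}$ then $E_{ab}=E_{ac}^{-1}E_{cb}^{-1}E_{ac}E_{cb}$.
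\item[(G2)] The map $\Gamma\to\SL_3(\bbZ/N\bbZ)$ is onto for every $N\geq 1$. By the Chinese remainder theorem its kernel therefore maps onto $\SL_3(\bbZ/p\bbZ)$ for every prime $p$ that does not divide $N$.
\item[(G3)] The group $\Gamma$ has property (T) (\cite[Chapter~1]{BHV}). Hence there is $K\ge1$ such that for every unitary representation $\sigma$ of $\Gamma$ and every vector $\xi$, the distance from $\xi$ to the space of invariant vectors is at most $K\max_{1\le i\le 6}\|\sigma(g_i)\xi-\xi\|$.
\end{enumerate}
Throughout this section and the next one, $\e=1/(100K)$.

Let $p_0,p_1,\dots$ be the primes and let $Q_n=\SL_3(\bbZ/p_n\bbZ)$. The order of $Q_n$ is even. So the universal C*-algebra $M^{(n)}$ generated by pairwise anticommuting self-adjoint unitaries $c_t$, for $t\in Q_n$, is a full matrix algebra of size $2^{|Q_n|/2}$. The group $\Gamma$ acts on it by $\theta^n_g(c_t)=c_{gt}$. For $i<8$ choose a unitary $w_{n,i}\in M^{(n)}$ with $\Ad w_{n,i}=\theta^n_{g_i}$, taking $w_{n,0}=1$.

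Let $D=M_8(\bbC)$, with matrix units $e_{ij}$ for $i,j<8$. Given $I$ as in \S\ref{S.trees} and $r\subseteq\bbN$, put
\[
\varphi_{\eta,n}(e_{ij})=
\begin{cases}
w_{n,i}w_{n,j}^*\otimes e_{ij}&\text{if }n\in r,\\
1\otimes e_{ij}&\text{if }n\notin r.
\end{cases}
\]
Let $A(I,r)$ be the algebra provided by Lemma~\ref{L.tree}. For $\eta\in I$ and a node $s$ of length $n$ consider the tuples
\[
a_\eta=\bigl(x_{\eta,0}(e_{i0})\bigr)_{i<8}\qquad\text{and}\qquad c^s=\bigl(\iota_s(c_t)\bigr)_{t\in Q_n}.
\]
By induction on $m$, Lemma~\ref{L.tree}(2) gives
\begin{equation}\label{E.product}
a_{\eta,i}=\Bigl(\prod_{l<m,\ l\in r}\iota_{\eta\rs l}(w_{l,i})\Bigr)x_{\eta,m}(e_{i0}).
\end{equation}

\begin{definition}
Let $B$ be a target. An \emph{$n$-tuple of probes}, or simply an \emph{$n$-probe}, is a family $u=(u_t)_{t\in Q_n}$ of self-adjoint contractions in $B$. For such $u$ and contractions $y=(y_i)_{i<8}$ in $B$, let $\Delta_n(y,u)$ be the largest of the numbers
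\[
\|y_iu_t-u_{g_it}y_i\|_B\qquad\text{and}\qquad\|(u_t-u_{t'})^2y_0-2y_0\|_B,
\]
where $i<8$, $t,t'\in Q_n$ and $t\ne t'$.
\end{definition}

It is essential that the Lipschitz constant in the following lemma does not depend on $n$.

\begin{lemma}\label{L.easy}
Let $B$ be a target.
\begin{enumerate}
\item If $\|y_i-y'_i\|_B\le d$ and $\|u_t-u'_t\|_B\le d$ for all $i$ and $t$, then $|\Delta_n(y,u)-\Delta_n(y',u')|\le10d$.
\item If $f\colon A(I,r)\to B$ is an embedding, $\eta\in I$ and $n\in r$, then $\Delta_n(f(a_\eta),f(c^{\eta\rs n}))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first expression changes by at most $4d$. For the second, let $z=u_t-u_{t'}$ and $z'=u'_t-u'_{t'}$. Then $\|z^2-z'^2\|_B\le8d$ and $\|z'^2-2\|\le2$, which gives the bound $8d+2d$.

(2) Use \eqref{E.product} with $m=n+1$. All factors other than $\iota_{\eta\rs n}(w_{n,i})$ commute with $c^{\eta\rs n}$, and $w_{n,i}c_t=c_{g_it}w_{n,i}$. Also, $(c_t-c_{t'})^2=2$ for $t\neq t'$.
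\end{proof}

The next lemma is the main step. It says that two generators cannot share an $n$-probe in any target unless they already share one in $A(I,r)$.

\begin{lemma}\label{L.key}
Let $f\colon A(I,r)\to B$ be an embedding into a target, and let $\eta\ne\zeta$ be in $I$. Assume that some $n$-probe $u$ in $B$ satisfies
\[
\Delta_n(f(a_\eta),u)\le\e\qquad\text{and}\qquad\Delta_n(f(a_\zeta),u)\le\e .
\]
Then $n\in r$ and $\eta\rs n=\zeta\rs n$.
\end{lemma}

\begin{proof}
Identify $A(I,r)$ with its image and suppose that the conclusion fails. Let $m$ be least such that $\eta\rs m\ne\zeta\rs m$, and let $N$ be the product of the primes $p_l$ with $l<m$ and $l\in r$. Either $n\notin r$ or $m\le n$, so $p_n$ does not divide $N$.

Let $P=\bigotimes_{l<m}\iota_{\eta\rs l}[M^{(l)}]$. Let $\Gamma$ act on the $l$-th factor by $\theta^l$ if $l\in r$, and trivially otherwise. The resulting action $\theta$ on $P$ factors through $\SL_3(\bbZ/N\bbZ)$. By Lemma~\ref{L.tree}(1), the algebras $P$, $x_{\eta,m}[D]$ and $x_{\zeta,m}[D]$ generate a copy of $P\otimes D\otimes D$. Write $a_i=a_{\eta,i}$ and $b_i=a_{\zeta,i}$. By \eqref{E.product},
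\[
a_i=W_i\otimes e_{i0}\otimes1\qquad\text{and}\qquad b_i=W_i\otimes1\otimes e_{i0},
\]
where $W_i\in P$ is a unitary that implements $\theta_{g_i}$, and $W_0=1$.

Let $q=a_0b_0=1\otimes e_{00}\otimes e_{00}$. For $g\in\Gamma$ let $W(g)\in P$ be a unitary implementing $\theta_g$. It is unique up to a scalar. Therefore
\[
\alpha_g=\Ad\bigl(W(g)\otimes e_{00}\otimes e_{00}\bigr)
\]
defines an action of $\Gamma$ on $qBq$ that factors through $\SL_3(\bbZ/N\bbZ)$.

Fix an $\alpha$-invariant state $\psi$ on $qBq$ as follows. In the C*-case average any state over this finite group. In the factor case $\tau(q)=1/64$, and we take $\psi=64\tau$. With $\|x\|_\psi=\psi(x^*x)^{1/2}$, in both cases
\begin{equation}\label{E.state}
|\psi(x)|\le\|x\|_\psi\le8\|x\|_B\qquad(x\in qBq).
\end{equation}
Put $\xi_t=qu_tq$ for $t\in Q_n$. We need two estimates for these elements.

First, let $g$ be one of $g_1,\dots,g_6$. By (G1) we can write $g=g_i^{-1}g_j^{-1}g_ig_j$. Then
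\[
v=a_i^*b_j^*a_ib_j=W_i^*W_j^*W_iW_j\otimes e_{00}\otimes e_{00}
\]
is a unitary in $qBq$ that implements $\alpha_g$. We have $\|a_iu_t-u_{g_it}a_i\|_B\le\e$ for all $t$. Taking adjoints gives $\|a_i^*u_t-u_{g_i^{-1}t}a_i^*\|_B\le\e$ for all $t$, and the same holds for $b_j$. Moving $u_t$ through the four factors of $v$, we obtain $\|vu_t-u_{gt}v\|_B\le4\e$. Since $\alpha_g(\xi_t)-\xi_{gt}=q(vu_t-u_{gt}v)v^*$, \eqref{E.state} gives
\begin{equation}\label{E.almost}
\|\alpha_g(\xi_t)-\xi_{gt}\|_\psi\le32\e .
\end{equation}

Second, let $t\ne t'$ and $z=u_t-u_{t'}$. As $g_0=1$, each of $a_0$ and $b_0$ commutes with each $u_t$ up to $\e$. Hence $\|qz-zq\|_B\le4\e$. Now
\[
(\xi_t-\xi_{t'})^2-2q=qz(qz-zq)q+q(z^2a_0-2a_0)b_0,
\]
so this element has $\|\cdot\|_B$-norm at most $9\e$. By \eqref{E.state},
\begin{equation}\label{E.far}
\|\xi_t-\xi_{t'}\|_\psi^2\ge2-72\e\ge1 .
\end{equation}

Let $H$ be the GNS space of $\psi$, and let $\pi$ be the unitary representation of $\Gamma$ on $H$ induced by $\alpha$. Equip $Q_n$ with the normalized counting measure, and let $\Gamma$ act on $L^2(Q_n;H)$ by
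\[
(\sigma(g)\chi)_{gt}=\pi(g)\chi_t .
\]
The kernel of $\Gamma\to\SL_3(\bbZ/N\bbZ)$ acts trivially on $H$, and by (G2) it acts transitively on $Q_n$. Hence every $\sigma$-invariant vector is a constant function. By \eqref{E.almost} and (G3), the distance from $\xi=(\xi_t)_t$ to the constant functions is at most $32K\e<1/2$. On the other hand, by \eqref{E.far} the square of this distance is
\[
\frac1{2|Q_n|^2}\sum_{t,t'}\|\xi_t-\xi_{t'}\|_\psi^2\ge\frac12\Bigl(1-\frac1{|Q_n|}\Bigr)\ge\frac14 .
\]
This is a contradiction.
\end{proof}

\section{Non-universality when $\kappa<\kappa^{\aleph_0}$}\label{S.small}

In this section $B$ is an arbitrary target of density character at most $\kappa$. Fix a $\|\cdot\|_B$-dense subset $Y=\{b_\gamma:\gamma<\kappa\}$ of the unit ball of $B$ whose self-adjoint elements are dense among the self-adjoint contractions. Let $Y_\delta=\{b_\gamma:\gamma<\delta\}$.

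\begin{definition}
For $y\in Y^8$ and $\delta<\kappa$ let
\[
\Inv(y,\delta)=\{n\in\bbN:\Delta_n(y,u)\le\e/2\text{ for some $n$-probe $u$ with entries in }Y_\delta\}.
\]
\end{definition}

These sets depend only on $B$ and the enumeration of $Y$, and there are at most $\kappa$ of them.

Suppose that $f\colon A(I,r)\to B$ is an embedding. For each $\eta\in I$ choose $y^\eta\in Y^8$ within $\e/20$ of $f(a_\eta)$, entry by entry. For each node $s$ of length $n$ choose an $n$-probe $u^s$ with entries in $Y$ within $\e/20$ of $f(c^s)$. Lemma~\ref{L.easy} gives the following.
\begin{enumerate}
\item[(I1)] If $n\in r$ and the entries of $u^{\eta\rs n}$ are in $Y_\delta$, then $n\in\Inv(y^\eta,\delta)$.
\item[(I2)] If $n\in\Inv(y^\eta,\delta)$, then $\Delta_n(f(a_\eta),u)\le\e$ for some $n$-probe $u$ with entries in $Y_\delta$.
\end{enumerate}

We begin with case (a), which includes $\aleph_1$ when CH fails.

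\begin{prop}\label{P.a}
Assume $\kappa<\fc$ and $\cf\kappa>\aleph_0$, and let $I\subseteq\{0,1\}^{\bbN}$ have cardinality $\kappa$. Then $A(I,r)$ embeds into $B$ for at most $\kappa$ sets $r\subseteq\bbN$. In particular, some $A(I,r)$ does not embed into $B$.
\end{prop}

\begin{proof}
Let $f\colon A(I,r)\to B$ be an embedding. It suffices to show that $r=\Inv(y,\delta)$ for some $y$ and $\delta$. There are only countably many nodes. Since $\cf\kappa>\aleph_0$, there is an infinite $\delta<\kappa$ such that the entries of all $u^s$ belong to $Y_\delta$. By (I1), $r\subseteq\Inv(y^\eta,\delta)$ for every $\eta\in I$.

Consider the pairs $(n,u)$ in which $n\notin r$ and $u$ is an $n$-probe with entries in $Y_\delta$. There are at most $|\delta|<\kappa$ of them. By Lemma~\ref{L.key}, for each such pair at most one $\eta\in I$ satisfies $\Delta_n(f(a_\eta),u)\le\e$. Hence some $\eta\in I$ satisfies this inequality for none of the pairs. For this $\eta$, (I2) gives $\Inv(y^\eta,\delta)\subseteq r$.
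\end{proof}

In case (b) we combine the same invariant with the method of \cite{KS}.

\begin{prop}\label{P.b}
Assume that $\kappa$ is regular and that $\mu^+<\kappa<\mu^{\aleph_0}$ for an infinite cardinal $\mu$. Then there is $I\subseteq\kappa^{\bbN}$ of cardinality at most $\kappa$ such that $A(I,\bbN)$ does not embed into $B$.
\end{prop}

\begin{proof}
Let $\cC$ be as in Lemma~\ref{L.guess}. Let $C\in\cC$ and let $\eta$ be a strictly increasing sequence in $C$. Say that $y\in Y^8$ \emph{codes $\eta$ on $C$} if for all $\delta\in C$ and $n\in\bbN$
\[
n+1\in\Inv(y,\delta)\quad\Longleftrightarrow\quad\eta(n)<\delta .
\]
In this situation $\eta(n)$ is the largest $\delta\in C$ with $n+1\notin\Inv(y,\delta)$. So each $y$ codes at most one sequence on $C$. The set $C$ has a subset of order type $\mu$, and therefore it contains $\mu^{\aleph_0}>\kappa$ strictly increasing sequences. Choose one, $\eta_C$, that is not coded on $C$ by any $y$. Let $I=\{\eta_C:C\in\cC\}$.

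Suppose that $f\colon A(I,\bbN)\to B$ is an embedding. Let $u$ be an $n$-probe with entries in $Y$. By Lemma~\ref{L.key}, all $\eta\in I$ with $\Delta_n(f(a_\eta),u)\le\e$ have the same restriction $\eta\rs n$. If there is such an $\eta$, denote this restriction by $s(n,u)$. Since $\kappa$ is regular and uncountable, there is a club $E\subseteq\kappa$ such that every $\delta\in E$ has the following two closure properties.
\begin{itemize}
\item If all entries of a node $s$ are below $\delta$, then the entries of $u^s$ are in $Y_\delta$.
\item If the entries of $u$ are in $Y_\delta$ and $s(n,u)$ is defined, then all entries of $s(n,u)$ are below $\delta$.
\end{itemize}
Choose $C\in\cC$ included in $E$, let $\eta=\eta_C$, and let $\delta\in C$. If $\eta(n)<\delta$, then $n+1\in\Inv(y^\eta,\delta)$ by the first property and (I1). If $n+1\in\Inv(y^\eta,\delta)$, then by (I2) we have $\eta\rs(n+1)=s(n+1,u)$ for some $u$ with entries in $Y_\delta$. The second property then gives $\eta(n)<\delta$. Thus $y^\eta$ codes $\eta_C$ on $C$, a contradiction.
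\end{proof}

\section{Non-universality when $\kappa=\kappa^{\aleph_0}$}\label{S.large}

In this case the amenability of $B$ has to be used. We describe three ways of adding a self-adjoint unitary to a UHF algebra which cannot all be realized in $B$. We then diagonalize along a tree, in the manner of \cite{GS} and of Shelah's black boxes (\cite{Sh}).

Let $\Lambda$ be the free product of three groups of order two, with generators $h_1,h_2,h_3$. The words of even length form a free subgroup of index two, and free groups are residually finite $2$-groups. So $\Lambda$ has a decreasing sequence of normal subgroups with trivial intersection, which consist of words of even length and whose indices are powers of $2$. Let $\Lambda_n$ be the corresponding quotients, and let $\lambda_n$ be the representation of $\Lambda$ on $\ell_2(\Lambda_n)$ by left translations. Each $\lambda_n(h_j)$ has trace zero.

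In this section we use
\[
M^{(n)}=M_2(\bbC)\otimes\cB(\ell_2(\Lambda_n)).
\]
We identify $\cB(\ell_2(\Lambda_n))$ with the second factor and write $q=e_{00}\otimes1$.

Let $B$ be a target. A sequence $\eta$ of nonzero *-homomorphisms $\eta(n)\colon M^{(n)}\to B$ is \emph{coherent} if their ranges commute with each other and have a common unit $1_\eta$. In the factor case we also require $1_\eta=1$. For coherent $\eta$ let
\[
q_n=\eta(n)(q)\prod_{l<n}\bigl(1_\eta-\eta(l)(q)\bigr).
\]
These projections are nonzero, because commuting full matrix algebras with a common unit generate their tensor product.

\begin{definition}
Let $\eta$ be coherent and $j\in\{1,2,3\}$. A self-adjoint $X\in B$ with $X^2=1_\eta$ \emph{realizes $j$ over $\eta$} if the following holds for all $n$.
\begin{itemize}
\item In the C*-case, $q_nX=Xq_n=q_n\,\eta(n)(\lambda_n(h_j))$.
\item In the factor case, $X\eta(n)(m)X=\eta(n)\bigl(\lambda_n(h_j)m\lambda_n(h_j)\bigr)$ for all $m\in M^{(n)}$.
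\end{itemize}
\end{definition}

The C*-case of the next lemma is Wassermann's argument for non-exactness (\cite{Wa}; see also \cite[\S3.7]{BO}).

\begin{lemma}\label{L.amalgam}
Let $B$ be an exact C*-algebra or an injective II$_1$ factor, and let $\eta$ be coherent. Then some $j\in\{1,2,3\}$ is not realized over $\eta$.
\end{lemma}

\begin{proof}
Suppose that $X_j$ realizes $j$ for $j=1,2,3$. The map $h_j\mapsto X_j$ extends to a homomorphism $k\mapsto X(k)$ from $\Lambda$ into the unitary group of $1_\eta B1_\eta$.

Consider the factor case first. Given $k\ne1$, choose $n$ such that $k$ is nontrivial in $\Lambda_n$. Let $z_t$, for $t\in\Lambda_n$, be the images under $\eta(n)$ of the minimal diagonal projections of $\cB(\ell_2(\Lambda_n))$. They add up to $1$, and $X(k)z_t=z_{kt}X(k)$. Hence
\[
\tau(X(k))=\sum_t\tau(z_tX(k)z_t)=\sum_t\tau(z_tz_{kt}X(k))=0 .
\]
So the $X_j$ generate a copy of the group factor $L(\Lambda)$. It is the range of a conditional expectation from $B$, and therefore injective. This is impossible since $\Lambda$ is not amenable.

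In the C*-case let $C=C^*(X_1,X_2,X_3)$. This algebra is exact, as a subalgebra of $B$. The projection $q_n$ commutes with $C$, and $m\mapsto q_n\eta(n)(m)$ is an injective *-homomorphism on $\cB(\ell_2(\Lambda_n))$. Multiplication by $q_n$ therefore induces a unital *-homomorphism $\pi_n\colon C\to\cB(\ell_2(\Lambda_n))$ with $\pi_n(X_j)=\lambda_n(h_j)$.

Let $\rho_n$ be the vector state on $C\otimes C^*(\Lambda)$ given by the representation $\pi_n\otimes\lambda_n$ and the vector $|\Lambda_n|^{-1/2}\sum_t\delta_t\otimes\delta_t$. Let $\rho$ be a weak* cluster point of $(\rho_n)$. Then $\rho(X_j\otimes h_j)=1$ for each $j$, and the restriction of $\rho$ to $1\otimes C^*(\Lambda)$ is the canonical trace.

Let $J$ be the kernel of the regular representation $\lambda\colon C^*(\Lambda)\to C^*_r(\Lambda)$. For $y\in J$ we have $\rho(1\otimes y^*y)=0$. By the Cauchy--Schwarz inequality $\rho$ vanishes on $C\otimes J$. Since $C$ is exact, $\rho$ factors through $C\otimes C^*_r(\Lambda)$. Fell's absorption principle now gives
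\[
3\le\Bigl\|\sum_jX_j\otimes\lambda(h_j)\Bigr\|=\Bigl\|\sum_j\lambda(h_j)\Bigr\|.
\]
The right-hand side is the norm of the adjacency operator of the $3$-regular tree, which is $2\sqrt2$ (\cite{Ke}). This is a contradiction.
\end{proof}

\begin{prop}\label{P.c}
Assume $\kappa^{\aleph_0}=\kappa$. Let $B$ be an exact C*-algebra or an injective II$_1$ factor of density character at most $\kappa$. Then some dyadic AM algebra of density character at most $\kappa$ does not embed into $B$.
\end{prop}

\begin{proof}
Let $\cH_n$ be the set of all *-homomorphisms from $M^{(n)}$ into $B$, and let $I=\prod_n\cH_n$. Since $|B|\le\kappa^{\aleph_0}=\kappa$, we have $|I|\le\kappa$. For each coherent $\eta\in I$ use Lemma~\ref{L.amalgam} to choose $j(\eta)$ that is not realized over $\eta$. For the remaining $\eta$ let $j(\eta)=1$.

Let $D=M_2(\bbC)$ and $Z=e_{00}-e_{11}\in D$. Choose unital *-homomorphisms $\varphi_{\eta,n}\colon D\to M^{(n)}\otimes D$ such that, with $h=h_{j(\eta)}$,
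\[
\varphi_{\eta,n}(Z)=
\begin{cases}
q\lambda_n(h)\otimes1+(1-q)\otimes Z&\text{in the C*-case},\\
\lambda_n(h)\otimes Z&\text{in the factor case}.
\end{cases}
\]
They exist because the right-hand side is a self-adjoint unitary of trace zero, and is hence unitarily conjugate to $1\otimes Z$. Let $A$ be the algebra provided by Lemma~\ref{L.tree}.

Suppose that $f\colon A\to B$ is an embedding. Every element of $\prod_{l<n}\cH_l$ is a node, so we can define $\eta\in I$ recursively by
\[
\eta(n)=f\circ\iota_{\eta\rs n}.
\]
This sequence is coherent, with $1_\eta=f(1)$. Let $h=h_{j(\eta)}$ and $Z_n=f(x_{\eta,n}(Z))$. By Lemma~\ref{L.tree}(1), $Z_{n+1}$ commutes with the ranges of $\eta(0),\dots,\eta(n)$. Iterating Lemma~\ref{L.tree}(2), in the C*-case we obtain
\[
Z_0=\sum_{l\le n}q_l\,\eta(l)(\lambda_l(h))+\Bigl(\prod_{l\le n}\bigl(1_\eta-\eta(l)(q)\bigr)\Bigr)Z_{n+1},
\]
and in the factor case we obtain
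\[
Z_0=\Bigl(\prod_{l\le n}\eta(l)(\lambda_l(h))\Bigr)Z_{n+1}.
\]
These formulas hold for all $n$. In either case they show that $Z_0$ realizes $j(\eta)$ over $\eta$, contrary to the choice of $j(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.nuclear} and~\ref{T.factor}]
By Lemma~\ref{L.cases}, $\kappa$ satisfies (a), (b) or (c). Accordingly, Proposition~\ref{P.a}, \ref{P.b} or~\ref{P.c} gives a dyadic AM algebra $A_0$ of density character at most $\kappa$ that does not embed into $B$. Then $A=A_0\otimes\bigotimes_\kappa M_2(\bbC)$ is a dyadic AM algebra of density character exactly $\kappa$ that does not embed into $B$. This proves Theorem~\ref{T.nuclear}.

In the factor case let $N$ be the weak closure of $A$ in the GNS representation of its unique tracial state. It is a hyperfinite II$_1$ factor. Its density character is $\kappa$, because $A$ is $\|\cdot\|_2$-dense in $N$ and contains $\kappa$ orthonormal unitaries. An embedding of $N$ into $B$ would restrict to an embedding of $A$, so none exists. Hyperfinite factors are injective, and the last assertion of Theorem~\ref{T.factor} follows.
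\end{proof}

\section{Concluding remarks}\label{S.remarks}

The situation in the two smallest density characters is summarized in the table below. An entry tells whether some algebra of the given kind and density character contains all dyadic AM algebras (for factors: all hyperfinite II$_1$ factors) of that density character.

\begin{table}[h]
\begin{tabular}{r|ccc}
 & $\aleph_0$ & $\aleph_1$, if CH holds & $\aleph_1$, if CH fails\\
\hline
exact C*-algebra & yes & no & no\\
arbitrary C*-algebra & yes & yes & no\\
injective II$_1$ factor & yes & no & no\\
arbitrary II$_1$ factor & yes & yes & no
\end{tabular}
\end{table}

The second and fourth rows are justified by the following proposition.

\begin{prop}
The following are equivalent.
\begin{enumerate}
\item CH.
\item Some C*-algebra of density character $\aleph_1$ contains all dyadic AM algebras of density character $\aleph_1$.
\item Some II$_1$ factor of density character $\aleph_1$ contains all hyperfinite II$_1$ factors of density character $\aleph_1$.
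\end{enumerate}
\end{prop}

\begin{proof}
If CH fails, then (2) and (3) fail by Proposition~\ref{P.a}, as in the last proof. Assume CH. The Calkin algebra has density character $\aleph_1$, and it contains every C*-algebra of this density character by \cite{FHV}. This gives (2).

For (3) take the ultrapower $R^\omega$ of the separable hyperfinite factor $R$. A hyperfinite II$_1$ factor of density character $\aleph_1$ is the union of a continuous increasing chain of separable II$_1$ subfactors $N_\xi$, for $\xi<\aleph_1$. Each of them is isomorphic to $R$ by \cite{Co}. It is well known that any two embeddings of $R$ into $R^\omega$ are unitarily conjugate. Hence every embedding of $N_\xi$ into $R^\omega$ extends to $N_{\xi+1}$, and at limit stages we extend by $\|\cdot\|_2$-continuity.
\end{proof}

The proofs of Theorems~\ref{T.nuclear} and~\ref{T.factor} apply to every uncountable $\kappa$ that satisfies (a), (b) or (c). Under SCH every $\kappa\ge\fc$ of uncountable cofinality satisfies (c) (\cite[Theorem~5.22]{Je}). So under SCH both theorems hold for all cardinals of uncountable cofinality. We could not remove this assumption. By the proof of Lemma~\ref{L.cases}, the only regular cardinals left out are those in the following problem.

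\begin{problem}
Let $\mu>\fc$ be a singular cardinal of countable cofinality such that $\mu^{\aleph_0}>\mu^+$. Can there be a $\mu^+$-universal nuclear C*-algebra, or a $\mu^+$-universal hyperfinite II$_1$ factor?
\end{problem}

None of (a), (b) and (c) holds when $\cf\kappa=\aleph_0$. Here the answer may well be different, as it is for $\kappa=\aleph_0$.

\begin{problem}
Is there a $\beth_\omega$-universal nuclear C*-algebra? Is there a $\beth_\omega$-universal hyperfinite II$_1$ factor?
\end{problem}

\end{document}
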